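\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathfrak e}

\begin{document}

\title[Exceptions of quaternary quadratic forms]{The integers not represented by a positive definite quaternary quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a positive definite integral quadratic form in four variables, of discriminant $D$, represents every integer $n\gg_\epsilon D^{3/2+\epsilon}$ satisfying the strong local solubility condition. The implied constant is effective, and the best exponent known before was $2$. When $D$ is a fundamental discriminant, we show that the sum of all the positive integers which are not represented is $O_\epsilon(D^{2+\epsilon})$, and that this exponent is optimal.
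\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Kloosterman \cite{Kl} and Tartakowsky \cite{Tar} says that a positive definite quadratic form in four variables represents every large integer that meets suitable local conditions. How large the integer has to be, in terms of the form, is an open problem. Explicit bounds were given by Fomenko \cite{Fo}, Schulze-Pillot \cite{SP}, Hanke \cite{Ha} and Browning and Dietmann \cite{BD}, and then in the more recent work described below.

Let $Q(\x)=\frac12\x^TA\x$, where $A$ is a positive definite symmetric $4\times4$ integer matrix with even diagonal. The discriminant of $Q$ is $D=\det A$, and its level $N$ is the least positive integer such that $NA^{-1}$ is integral with even diagonal. Thus $N\mid 2D$. Put
$$r_Q(n)=\#\{\x\in\Z^4: Q(\x)=n\}.$$
We say that a positive integer $n$ is \emph{strongly represented at $p$} if
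\begin{equation}\label{eq:strong}
Q(\x)=n\quad\text{and}\quad A\x\notin 2p\Z_p^4\qquad\text{for some }\x\in\Z_p^4,
\end{equation}
and that $n$ is \emph{admissible} if this holds at every prime. This is the strong local solubility condition of \cite{BD}. Every locally represented $n$ coprime to $D$ is admissible, and if $D$ is a fundamental discriminant then all positive integers are admissible (Lemma \ref{lem:watson}). Some condition beyond local solubility is needed, since $x_1^2+x_2^2+7x_3^2+7x_4^2$ represents none of the numbers $3\cdot7^{2k}$.

For fundamental $D$, Rouse \cite{Ro1} proved that $Q$ represents all $n\gg D^{2+\epsilon}$, with an ineffective constant. For prime $D$, Rouse and Thompson \cite{RT} obtained the effective range
\begin{equation}\label{eq:RT}
n\gg\max\Big\{\frac{D^{2+\epsilon}}{\min Q^*},\ D^{7/4+\epsilon}\Big\},
\end{equation}
where $\min Q^*$ is the least positive value of the form with matrix $NA^{-1}$. For general primitive forms and locally represented $n$ coprime to $D$, Rouse \cite{Ro2} obtained the range $n\gg\max\{N^{3/2}D^{5/4},N^2D\}^{1+\epsilon}$. These results rest on bounds for the Petersson norm of the cuspidal part of the theta series of $Q$. The sharper norm bound of Waibel \cite[Theorem 1]{Wa} leads to the range
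\begin{equation}\label{eq:Wa}
n\gg\Big(\frac{N^2D}{F(Q,2)}+ND^{3/4}\Big)^{1+\epsilon},
\end{equation}
where $F(Q,2)$ is a genus invariant between $N/2$ and $D$. In terms of $D$ alone, the exponent is again $2$. No better estimate of this norm can lower it, because the norm bound is essentially attained when $D$ is fundamental and $\min Q^*$ is bounded \cite[Theorem 3]{Wa}.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. If $Q$ is a positive definite integral quaternary form of discriminant $D$, and $n\ge C_\epsilon D^{3/2+\epsilon}$ is admissible, then
$$r_Q(n)\gg_\epsilon \frac{n^{1-\epsilon}}{\sqrt D}.$$
Both constants are effective. In particular, if $D$ is a fundamental discriminant, then $Q$ represents every integer $n\ge C_\epsilon D^{3/2+\epsilon}$.
\end{thm}

We deduce Theorem \ref{thm:main} in Section \ref{sec:deduce} from the next proposition.

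\begin{prop}\label{prop:main}
For each $Q$ there is a sequence $R(n)$ with the following properties, for all $\epsilon>0$.
\begin{enumerate}
\item[(i)] For every $n\ge1$ we have $r_Q(n)-R(n)\ll_\epsilon n^{1/2+\epsilon}D^{1/4+\epsilon}$.
\item[(ii)] If $D$ is fundamental and $X\ge D$, then
$$\sum_{n\le X}|r_Q(n)-R(n)|^2\ll_\epsilon X^2D^{-1/2+\epsilon}.$$
\item[(iii)] For $0<\delta\le1$ there is a constant $C(\delta)$ such that $R(n)\gg_{\delta,\epsilon}n^{1-\epsilon}D^{-1/2}$ for all admissible $n\ge C(\delta)D^{1+\delta}$.
\end{enumerate}
All the constants are effective and independent of $Q$.
\end{prop}

The main point is the choice of $R(n)$. Using vector-valued theta series, we show that the squared norm can substantially exceed $\sqrt D$ only because of the multiples of one very short vector in the dual lattice. If there is no such vector, $R(n)$ is the usual average over the genus. If there is one, we average only over the adelic rotations that fix it. Its contribution then cancels exactly, and $R(n)$ becomes a sum of genus averages for ternary lattice cosets.

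Bounding the norm of a theta series by counting pairs of lattice points is familiar from \cite{Bl,Ro1,Wa} and from the work of Khayutin, Nelson and Steiner \cite{KNS}. Wang and Yi \cite{WY} estimate coefficients of vector-valued theta series in rank greater than four. Sections of codimension one are used in the arithmetic treatment of five or more variables \cite{HI}, and our use of the dimensions of representations of $\SL_2(\Z/M\Z)$ is in the spirit of Sarnak and Xue \cite{SX}.

Theorem \ref{thm:main} improves on \eqref{eq:RT} whatever the value of $\min Q^*$, and on \eqref{eq:Wa} whenever $N>D^{3/4+\epsilon}$. For smaller $N$, the range \eqref{eq:Wa} can be better. The forms in Section \ref{sec:cor} show that the exponent $3/2$ cannot be replaced by a number less than $1$. We do not determine the best exponent, which therefore lies in $[1,3/2]$.

\subsection{Applications to exceptional sets and primitive representations}
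Let $\mathcal E(Q)$ be the set of positive integers not represented by $Q$. For prime $D$, Rouse and Thompson \cite{RT} bounded the sum of its elements by $O(\max\{D^{3+\epsilon}(\min Q^*)^{-2},D^{5/2+\epsilon}\})$. For this problem we obtain the optimal exponent.

\begin{cor}\label{cor:sum}
Let $D$ be a fundamental discriminant. Then $\mathcal E(Q)$ has $O_\epsilon(D^{1/2+\epsilon})$ elements larger than $D^{1+\epsilon}$, and
$$\sum_{n\in\mathcal E(Q)}n\ll_\epsilon D^{2+\epsilon}.$$
For every large $D\equiv5\pmod 8$, and so for infinitely many primes $D$, there is a form of discriminant $D$ for which this sum is $\gg D^2$.
\end{cor}

We can also weaken the local hypothesis. Recall that $n$ is primitively locally represented if, for every $p$, the equation $Q(\x)=n$ has a solution in $\Z_p^4\setminus p\Z_p^4$.

\begin{cor}\label{cor:prim}
Let $n$ be primitively locally represented by $Q$, and let $P$ be the product of the primes $p\mid n$ with $p^2\mid D$. If $n\ge C_\epsilon PD^{3/2+\epsilon}$, then $Q$ represents $n$. In particular, $n\ge C_\epsilon D^{2+\epsilon}$ always suffices.
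\end{cor}

\section{Notation and Preliminary Results}

The letter $p$ is reserved for primes. Implied constants are effective and independent of $Q$. They may depend on $\epsilon$, a small positive number which need not be the same at each occurrence. We write $\tau(k)$ and $\omega(k)$ for the numbers of divisors and of prime divisors of $k$, and $e(z)=e^{2\pi iz}$. Let $\Gamma=\SL_2(\Z)$ and $\psi(M)=[\Gamma:\Gamma_0(M)]$. We put $L=\Z^4$ and $B(\x,\x')=\x^TA\x'$, so that the dual lattice is $L^*=A^{-1}\Z^4$.

\subsection{Local densities}
For $g\in\Z_p[y_1,\dots,y_k]$ without a singular zero in $\Z_p^k$, let
$$\sigma_p(g)=\lim_{j\to\infty}p^j\operatorname{vol}\{\y\in\Z_p^k: g(\y)\equiv0 \bmod p^j\}.$$
Clearly $\sigma_p(p^\ell g)=p^\ell\sigma_p(g)$. Hensel's lemma gives
\begin{equation}\label{eq:hensel1}
\sigma_p(g)\ge p^{1-k}\,\#\{\y\in\F_p^k: g(\y)=0,\ \nabla g(\y)\ne0\}.
\end{equation}
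It also gives
\begin{equation}\label{eq:hensel2}
\sigma_p(g)\ge p^{-(k-1)(2r+1)}
\end{equation}
if some $\y$ satisfies $g(\y)\equiv0\bmod p^{2r+1}$ and $\nabla g(\y)\not\equiv0\bmod p^{r+1}$. Indeed, one may vary $k-1$ of the coordinates within their classes modulo $p^{2r+1}$ and solve for the remaining one.

\begin{lem}\label{lem:ff}
Let $p$ be odd, let $S$ be a quadratic form of rank $r\in\{1,2,3,4\}$ on $\F_p^k$, and let $u\in\F_p$. If $S(\y)=u$ has a nonsingular solution, then it has at least $p^{k-1}(1-1/p)$ of them. Such a solution exists if $r\ge3$, or if $r=2$ and $u\ne0$.
\end{lem}

\begin{proof}
We may assume $k=r$. By \cite[Theorems 6.26 and 6.27]{LN}, the number of nonzero solutions for $r=1,2,3,4$ is respectively $1\pm1$, $p\pm1$, $p^2\pm p$, $p^3\pm p$ if $u\neq0$. If $u=0$, it is $0$, $(1\pm1)(p-1)$, $p^2-1$, $p^3-1\pm(p^2-p)$.
\end{proof}

For $S=a_1y_1^2+a_2y_2^2+a_3y_3^2$, the sign in $p^2\pm p$ is the Legendre symbol of $-a_1a_2a_3u$.

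The next lemma concerns a sublattice of the kind introduced by Watson \cite{Wat}, namely
\begin{equation}\label{eq:L'}
L'=\{\x\in L: A\x\equiv0\bmod p,\ \ Q(\x)\equiv0\bmod p\}\supset pL.
\end{equation}

\begin{lem}\label{lem:watson}
Suppose that $n$ is not strongly represented at $p$. Then every solution of $Q(\x)=n$ in $\Z_p^4$ lies in $L'\otimes\Z_p$. Moreover $[L:L']\le p^2$, we have $p^2\mid D$, and $D$ is not fundamental.
\end{lem}

\begin{proof}
A solution satisfies $A\x\in2p\Z_p^4$, and hence $Q(\x)\in p\Z_p$. This is the first claim.

The form $Q$ induces a quadratic form on the $\F_p$-space $L/L'$. If this space has dimension at least $3$, Chevalley's theorem gives $\x\notin L'$ with $Q(\x)\equiv0\bmod p$. Then $A\x\not\equiv0$, so $B(\x,\w)\equiv1$ for some $\w\in L$. We have $Q(\w+s\x)\equiv Q(\w)+s$ and $B(\w+s\x,\x)\equiv1$, so $n$ is strongly represented by Hensel's lemma. This contradiction shows that $[L:L']\le p^2$. Thus $A$ has rank at most $2$ modulo $p$, and $p^2\mid D$.

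If $D$ were fundamental, we would have $p=2$ and $16\nmid D$. Then $A\not\equiv0\bmod2$, so $\Z_2^4=L_0\perp L_1$ with $L_0$ binary of odd determinant. Since $L'\otimes\Z_2\subset 2L_0\perp L_1$, the bound on the index forces equality, and so $Q/2$ is integer-valued on $L_1$. Integer-valued binary forms have determinant $0$ or $3$ modulo $4$. Hence $D/4\equiv0,1\pmod4$, a contradiction.
\end{proof}

\subsection{Siegel's formula and Tatuzawa's theorem}
Let $\Af$ denote the finite adeles of $\Q$. Suppose that $\Lambda$ is a lattice, or a coset of a lattice, in a rational quadratic space, and that $h$ is a rotation of that space over $\Af$. We write $h\Lambda$ for the set of rational points of $h\widehat\Lambda$, where $\widehat\Lambda$ is the adelic closure of $\Lambda$.

\begin{lem}\label{lem:siegel}
\textup{(i)} The Eisenstein part of $\theta_Q(z)=\sum_n r_Q(n)e(nz)$ has $n$th coefficient
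$$\frac{4\pi^2n}{\sqrt D}\prod_p\sigma_p(Q-n)\qquad(n\ge1).$$
\textup{(ii)} Let $T$ be a positive definite integral ternary form whose matrix has determinant $2m$, and let $H=\mathrm{SO}(T)$. Let $\kappa\in\Q^3$ and $u>0$ be such that $g(\y)=T(\y+\kappa)-u$ has integer coefficients. Then
$$\int_{H(\Q)\backslash H(\Af)}\#\{\w\in h(\Z^3+\kappa):T(\w)=u\}\,dh=4\pi\sqrt{\frac um}\,\prod_p\sigma_p(g).$$
Here $dh$ is the invariant probability measure, and the product is taken in order of increasing $p$.
\end{lem}

Part (i) is due to Siegel \cite{Si}. The integral in (ii) is the usual weighted average over the proper genus of $\Z^3+\kappa$, and the formula is the extension of Siegel's theorem to lattice cosets. See van der Blij \cite{vdB}, Shimura \cite[Theorem 1.5]{Sh}, and also \cite{KK}.

\begin{lem}[Tatuzawa \cite{Tat}]\label{lem:tat}
Let $\epsilon>0$. With at most one exception, every primitive quadratic character $\chi$, of conductor $k$, satisfies $L(1,\chi)\gg_\epsilon k^{-\epsilon}$ with an effective constant.
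\end{lem}

\subsection{Cusp forms of weight two}
For $g=\sum a_g(n)e(nz)\in S_2(M,\chi)$, let
$$\|g\|_M^2=\int_{\Gamma_0(M)\backslash\mathbb H}|g(x+iy)|^2\,dx\,dy.$$
Estimates like the following are well known; compare \cite{SPY}. We include a proof because we need them with no loss when $(n,M)$ is large.

\begin{lem}\label{lem:scalar}
For $g\in S_2(M,\chi)$, $n\ge1$ and $X\ge1$, we have
$$a_g(n)\ll(nM)^\epsilon\sqrt n\,\|g\|_M\qquad\text{and}\qquad\sum_{n\le X}\frac{|a_g(n)|^2}{n}\ll\Big(1+\frac XM\Big)\|g\|_M^2.$$
\end{lem}

\begin{proof}
By Parseval's identity, the sum is $\ll\int_{1/X}^\infty\int_0^1|g|^2\,dx\,dy$. This region contains $O(1+X/M)$ points of each $\Gamma_0(M)$-orbit \cite[Lemma 2.10]{Iw}, which proves the second bound.

By newform theory \cite{Li}, $g$ is an orthogonal sum of forms
$$g_f(z)=\sum_{d\mid M/M_f}c_df(dz),$$
where $f$ runs over the normalized newforms of level $M_f\mid M$ whose character induces $\chi$. By \cite{De} and \cite{Li}, the Dirichlet series $\sum a_f(k)k^{-s}$ has an Euler product of degree at most two whose local roots at $p$ have modulus at most $\sqrt p$. So both $a_f(k)$ and the coefficients $\mu_f(k)$ of the reciprocal series are at most $\tau(k)\sqrt k$ in modulus.

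If $k_1\mid M^\infty$ and $(k_2,M)=1$, then $a_{g_f}(k_1k_2)=a_{g_f}(k_1)a_f(k_2)$. By Rankin's theorem, for any $G\in S_2(M,\chi)$ the series $\sum|a_G(k)|^2k^{-s}$ has residue $48\pi\|G\|_M^2/\psi(M)$ at $s=2$. Applying this to $g_f$ and to $f$, we find
$$\sum_{k\mid M^\infty}\frac{|a_{g_f}(k)|^2}{k^2}=\frac{\|g_f\|_M^2}{\|f\|_M^2}\sum_{k\mid M^\infty}\frac{|a_f(k)|^2}{k^2}\ll M^\epsilon\frac{\|g_f\|_M^2}{\|f\|_M^2}.$$
Therefore $c_d=\sum_{k\mid d}a_{g_f}(k)\mu_f(d/k)\ll dM^\epsilon\|g_f\|_M/\|f\|_M$. Since $\|f\|_M^2\ge(M/M_f)\|f\|_{M_f}^2$, it follows that
$$a_{g_f}(n)=\sum_{d\mid(n,M/M_f)}c_da_f(n/d)\ll(nM)^\epsilon\sqrt n\,\frac{\|g_f\|_M}{\|f\|_{M_f}}.$$
By Cauchy's inequality, it remains to show that $Z=\sum_{M_f=M'}\|f\|_{M'}^{-2}\ll1$ for each $M'\mid M$. The form $G=\sum_{M_f=M'}\|f\|_{M'}^{-2}f$ has $a_G(1)=\|G\|_{M'}^2=Z$, so the second bound with $X=1$ gives $Z^2\ll Z$.
\end{proof}

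\section{The Weil representation}

We refer to \cite{Sch} for the facts recalled in this paragraph. Let $U$ be the Hermitian space with orthonormal basis $\ee_\beta$, $\beta\in L^*/L$. Denote its inner product by $(\cdot,\cdot)$ and its norm by $|\cdot|$. The formulas
$$\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}\ee_\beta=e(Q(\beta))\ee_\beta,\qquad \rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ee_\beta=-\frac1{\sqrt D}\sum_{\beta'}e(-B(\beta,\beta'))\ee_{\beta'}$$
define a unitary representation of $\Gamma$, which depends only on $L^*/L$ and on $Q$ modulo $1$. It is trivial on $\Gamma(N)$, and
\begin{equation}\label{eq:e0}
\rho(\gamma)\ee_0=\chi_D(d)\ee_0\qquad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N),
\end{equation}
where $\chi_D$ is the Kronecker symbol, regarded as a character modulo $N$. Let $M_2(\rho)$ be the space of holomorphic functions $F:\mathbb H\to U$ satisfying $F(\gamma z)=(cz+d)^2\rho(\gamma)F(z)$ for $\gamma\in\Gamma$, with an expansion
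$$F(z)=\sum_\beta\sum_{\substack{\nu\ge0\\ \nu\equiv Q(\beta)\bmod1}}a_F(\beta,\nu)e(\nu z)\ee_\beta.$$
Let $S_2(\rho)$ be the subspace on which the constant term vanishes. By Poisson summation,
$$\Theta(z)=\sum_\beta\sum_{\xi\in\beta}e(Q(\xi)z)\,\ee_\beta\in M_2(\rho).$$

Let $\mathcal F$ be the standard fundamental domain of $\Gamma$. If one of $F,G\in M_2(\rho)$ is cuspidal, put $\langle F,G\rangle=\int_{\mathcal F}(F,G)\,dx\,dy$, and write $\|F\|^2=\langle F,F\rangle$. Let $\Pi:M_2(\rho)\to S_2(\rho)$ be the orthogonal projection.

The $\ee_0$-component of $\Pi\Theta$ is the cuspidal part of $\theta_Q$. To see this, let $g\in S_2(N,\chi_D)$. The pairing of $\Theta-\Pi\Theta$ with $\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma}(g|_2\gamma)\rho(\gamma)^{-1}\ee_0\in S_2(\rho)$ vanishes, and it unfolds to the Petersson product of $(\Theta-\Pi\Theta,\ee_0)$ with $g$.

\begin{lem}\label{lem:norm}
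If $G\in M_2(\rho)$ has constant term $G^0\in U$, then
$$\|\Pi G\|^2\ll|G^0|^2+\sum_\beta\sum_{\nu>0}|a_G(\beta,\nu)|^2\,\frac{e^{-2\pi\nu}}{\nu}.$$
\end{lem}

\begin{proof}
The function $(G^0,\Pi G(x+iy))$ has period $1$ and mean zero in $x$. Hence
$$\|\Pi G\|^2=\langle G,\Pi G\rangle=\int_{\mathcal F}(G-1_{y>1}G^0,\Pi G)\,dx\,dy.$$
Cauchy's inequality gives $\|\Pi G\|^2\ll|G^0|^2+\int_{1/2}^\infty\int_{-1/2}^{1/2}|G-G^0|^2\,dx\,dy$. Now apply Parseval's identity to each component.
\end{proof}

The \emph{level} of a representation of $\Gamma$ is the least $M$ such that it is trivial on $\Gamma(M)$. The following bound is classical.

\begin{lem}\label{lem:dim}
An irreducible representation of level $M$ has dimension at least $\phi(M)4^{-\omega(M)}$.
\end{lem}

\begin{proof}
The representation is a tensor product of irreducible representations of the levels $p^k\,\|\,M$, so we may assume $M=p^k$. Let $\gamma_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The conjugates of $\gamma_0^{p^{k-1}}$ generate $\Gamma(p^{k-1})/\Gamma(p^k)$. This is clear for $k=1$. For $k\ge2$ it holds because the conjugates of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ span the matrices of trace zero over $\F_p$. Hence $\gamma_0$ has a primitive $p^k$th root of unity $\zeta$ as an eigenvalue. For $p\nmid u$, the matrices $\gamma_0$ and $\gamma_0^{u^2}$ are conjugate in $\SL_2(\Z/p^k\Z)$. So each $\zeta^{u^2}$ is an eigenvalue, and there are at least $\phi(p^k)/4$ of these.
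\end{proof}

\begin{lem}\label{lem:vector}
For $F\in S_2(\rho)$ and $n\ge1$ we have $a_F(0,n)\ll(nD)^\epsilon\sqrt n\,\|F\|$. If $D$ is fundamental and $X\ge D$, then
$$\sum_{n\le X}|a_F(0,n)|^2\ll X^2D^{-1+\epsilon}\|F\|^2.$$
\end{lem}

\begin{proof}
We have an orthogonal decomposition $U=\bigoplus_{M\mid N}U_M$, where $U_M$ is the sum of the irreducible subrepresentations of level $M$. Write $\ee_0=\sum v_M$ accordingly, and put $g_M=(F,v_M)$, so that
$$a_F(0,n)=\sum_{M\mid N}a_{g_M}(n).$$
The vector $v_M$ satisfies \eqref{eq:e0} and is fixed by $\Gamma(M)$. If $v_M\ne0$, the conductor of $\chi_D$ therefore divides $M$, and $g_M\in S_2(M,\chi_D)$ because $\Gamma_0(M)=\Gamma_0(N)\Gamma(M)$. Writing $\mathbb E$ for the average over $\gamma\in\SL_2(\Z/N\Z)$, we have
$$\|g_M\|_M^2=\psi(M)\int_{\mathcal F}\mathbb E\,|(\rho(\gamma)F(z),v_M)|^2\,dx\,dy.$$
Split $U_M$ into orthogonal irreducible subspaces $V_i$, with projections $\pi_i$. For $u\in U$, Schur orthogonality and Lemma \ref{lem:dim} give
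$$\big(\mathbb E\,|(\rho(\gamma)u,v_M)|^2\big)^{1/2}\le\sum_i\frac{|\pi_iu|\,|\pi_iv_M|}{\sqrt{\dim V_i}}\ll M^{-1/2+\epsilon}|u|.$$
Hence $\|g_M\|_M\ll M^\epsilon\|F\|$. Both claims now follow from Lemma \ref{lem:scalar}, since for fundamental $D$ only multiples $M$ of $D$ occur.
\end{proof}

\section{Initial Setup for the Proof of Proposition \ref{prop:main}}\label{sec:setup}

Call $Q$ \emph{balanced} if $Q(\xi)\ge D^{-1/2}$ for every nonzero $\xi\in L^*$. We shall define $R(n)$ and $F\in S_2(\rho)$ so that
\begin{equation}\label{eq:split}
r_Q(n)=R(n)+a_F(0,n)\qquad(n\ge1).
\end{equation}
If $Q$ is balanced, we take $F=\Pi\Theta$. Then $R(n)$ is the coefficient in Lemma \ref{lem:siegel}(i).

Suppose that $Q$ is not balanced, and fix a primitive $\xi_0\in L^*$ with $Q(\xi_0)<D^{-1/2}$. After a change of basis of $L$, we may write $\x=(\y,t)\in\Z^3\times\Z$ with $B(\x,\xi_0)=t$. Let
$$A=\begin{pmatrix}A_0&\bb\\ \bb^T&2c\end{pmatrix},\qquad T(\y)=\tfrac12\y^TA_0\y,\qquad\det A_0=2m,\qquad\lambda=A_0^{-1}\bb.$$
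Here $m$ is a positive integer. We have $Q(\xi_0)=\frac12(A^{-1})_{44}=m/D$, so $m<\sqrt D$. Completing the square gives
\begin{equation}\label{eq:square}
Q(\y,t)=T(\y)+t\,\bb\cdot\y+ct^2=T(\y+t\lambda)+\frac{D}{4m}t^2.
\end{equation}

Let $H=\mathrm{SO}(T)$ act on the hyperplane $\xi_0^\perp=\{t=0\}$ in the natural way, and trivially on $\xi_0$. For $h\in H(\Af)$, the form $Q$ is integer-valued on $hL$, with discriminant $D$, and the dual of $hL$ is $hL^*$. The map $\beta\mapsto h\beta$ is an isomorphism from $L^*/L$ to $hL^*/hL$ that preserves $Q$ modulo $1$. Hence
$$\Theta_h(z)=\sum_{\beta\in L^*/L}\ \sum_{\xi\in h\beta}e(Q(\xi)z)\,\ee_\beta$$
lies in the same space $M_2(\rho)$ as $\Theta$. Since $h$ fixes $\xi_0$, we have
\begin{equation}\label{eq:line}
h\beta\cap\Q\xi_0=\beta\cap\Q\xi_0\qquad\text{for every }\beta\in L^*/L.
\end{equation}
In particular, $\Theta-\Theta_h$ has no constant term. We define
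$$F=\int_{H(\Q)\backslash H(\Af)}(\Theta-\Theta_h)\,dh,\qquad R(n)=\int_{H(\Q)\backslash H(\Af)}\#\{\x\in hL:Q(\x)=n\}\,dh.$$
The integrands are locally constant on a compact space, so these are finite weighted averages, and \eqref{eq:split} holds.

Put
$$\Delta(t)=4mn-Dt^2,\qquad\sigma_p(t)=\sigma_p\big(Q(\,\cdot\,,t)-n\big).$$
Orthogonal projection onto $\xi_0^\perp$ maps the set of $\x\in hL$ with $B(\x,\xi_0)=t$ bijectively onto $h(\Z^3+t\lambda)$. Thus \eqref{eq:square} and Lemma \ref{lem:siegel}(ii), with $u=\Delta(t)/4m$, give
\begin{equation}\label{eq:slices}
R(n)\ge\frac{2\pi}{m}\sum_{\substack{t\in\Z\\ \Delta(t)>0}}\sqrt{\Delta(t)}\,\prod_p\sigma_p(t).
\end{equation}
Every term in this sum is nonnegative.

The next two propositions apply to all $Q$, balanced or not.

\begin{prop}\label{prop:F}
We have $\|F\|^2\ll\sqrt D\log D$.
\end{prop}

\begin{prop}\label{prop:R}
Let $0<\delta\le1$. If $n\ge D^{1+\delta}$ is admissible and sufficiently large in terms of $\delta$, then $R(n)\gg_{\delta,\epsilon}n^{1-\epsilon}D^{-1/2}$.
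\end{prop}

\subsection{Proof of Proposition \ref{prop:main} and Theorem \ref{thm:main}}\label{sec:deduce}
Parts (i) and (ii) of Proposition \ref{prop:main} follow from \eqref{eq:split}, Lemma \ref{lem:vector} and Proposition \ref{prop:F}. Part (iii) is Proposition \ref{prop:R}.

For Theorem \ref{thm:main}, fix $0<\epsilon\le1$ and let $n\ge C_\epsilon D^{3/2+\epsilon}$ be admissible, with $C_\epsilon$ large. Then $(D^{3/2}/n)^{1/2}\le n^{-\epsilon/5}$. We apply parts (i) and (iii) with $\delta=1/2$ and with $\eta=\epsilon/20$ in place of $\epsilon$. This gives
$$\frac{|r_Q(n)-R(n)|}{R(n)}\ll n^{3\eta}\Big(\frac{D^{3/2}}{n}\Big)^{1/2}\le n^{-\epsilon/20}.$$
Hence $r_Q(n)\ge R(n)/2$ if $C_\epsilon$ is large enough. The assertion about fundamental discriminants follows from Lemma \ref{lem:watson}. \qed

\section{Proof of Proposition \ref{prop:F} -- Bounding the norm}

\begin{lem}\label{lem:dual}
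Let $\Lambda$ be a lattice of rank $4$ on which $Q$ is integer-valued with discriminant $D$. Suppose that either
\begin{enumerate}
\item[(i)] $\mathcal S=\Lambda^*\setminus\{0\}$ and $Q\ge D^{-1/2}$ on $\mathcal S$, or
\item[(ii)] $\mathcal S=\Lambda^*\setminus\Q\xi_0$, where $\xi_0\in\Lambda^*$ and $0<Q(\xi_0)<D^{-1/2}$.
\end{enumerate}
Then
\begin{equation}\label{eq:dual}
\sum_{\beta\in\Lambda^*/\Lambda}\ \sum_{\nu>0}\big(\#\{\xi\in\mathcal S\cap\beta:Q(\xi)=\nu\}\big)^2\,\frac{e^{-2\pi\nu}}{\nu}\ll\sqrt D\log D.
\end{equation}
\end{lem}

\begin{proof}
Distinct points $\xi,\xi'$ of a coset $\beta$ satisfy $Q(\xi-\xi')\ge1$. By a volume argument, $\beta$ contains $O((1+\nu)^2)$ points with $Q(\xi)\le\nu$. So the left side of \eqref{eq:dual} is
\begin{equation}\label{eq:first}
\ll\sum_{\xi\in\mathcal S}\frac{e^{-Q(\xi)}}{Q(\xi)}.
\end{equation}

Let $\mu_1\le\dots\le\mu_4$ be the successive minima of $Q$ on $\Lambda^*$. Minkowski's second theorem gives $\mu_1\mu_2\mu_3\mu_4\asymp1/D$. Since $Q\ge1$ on $\Lambda\setminus\{0\}$, Mahler's transference theorem gives $\mu_4\ll1$ (see \cite[Chapter VIII]{Ca} for both). Hence
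$$\mu_1\mu_2\gg D^{-1}\qquad\text{and}\qquad\mu_2\gg D^{-1/2}.$$
For $Y\ge\mu_2$, counting in a reduced basis gives
$$\#\{\xi\in\Lambda^*:Q(\xi)\le Y\}\ll\prod_{i=1}^4\Big(1+\sqrt{Y/\mu_i}\Big)\ll\frac{Y}{\sqrt{\mu_1\mu_2}}\cdot\frac{1+Y}{\sqrt{\mu_3\mu_4}}\ll Y(1+Y)\sqrt D.$$
Summing over dyadic ranges, we see that the vectors with $Q(\xi)\ge\mu_2$ contribute $O(\sqrt D\log D)$ to \eqref{eq:first}.

The other vectors are integer multiples of a shortest vector $\xi_1$, and they contribute $O(1/\mu_1)$. In case (i), this is $O(\sqrt D)$. In case (ii), there is no such contribution if $\xi_1\in\Q\xi_0$. If $\xi_1\notin\Q\xi_0$, then $\mu_2\le Q(\xi_0)<D^{-1/2}$, and so $1/\mu_1\ll D\mu_2<\sqrt D$.
\end{proof}

If $Q$ is balanced, Proposition \ref{prop:F} follows from Lemma \ref{lem:norm} with $G=\Theta$, together with Lemma \ref{lem:dual}(i). If $Q$ is not balanced, then by \eqref{eq:line} all the terms with $\xi\in\Q\xi_0$ cancel in $\Theta-\Theta_h$. We apply Lemma \ref{lem:norm} to this cusp form, and Lemma \ref{lem:dual}(ii) to both $\Lambda=L$ and $\Lambda=hL$. This gives $\|\Theta-\Theta_h\|^2\ll\sqrt D\log D$ uniformly in $h$, and the triangle inequality completes the proof. \qed

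\section{Local densities of the ternary sections}

Throughout this section, $Q$ is not balanced and we keep the notation of Section \ref{sec:setup}. When $n$ is near $D$, the sum \eqref{eq:slices} has only about $\sqrt m$ terms. We therefore need to make the densities $\sigma_p(t)$ large by congruence conditions on $t$ whose combined modulus is $O(\sqrt m)$, apart from conditions that can be handled by a sieve.

\begin{lem}\label{lem:local}
Suppose that $n$ is strongly represented at $p$. There are a power $q_p\ge1$ of $p$, an element $t_p\in\Z_p$ and a set $\Omega_p\subset\F_p$ such that $\sigma_p(t)\ge5^{-51}q_p$ for every integer $t$ with $\Delta(t)>0$ and
\begin{equation}\label{eq:cond}
t\equiv t_p\bmod q_p,\qquad\frac{t-t_p}{q_p}\bmod p\ \in\ \Omega_p.
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $p\ge7$, $\ \#\Omega_p\ge p-2$ and $q_p^2\mid m$;
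\item[(b)] $p\ge7$, $\ \#\Omega_p\ge p/4$ and $(pq_p)^2\mid m$;
\item[(c)] $p\le5$, $\ \Omega_p=\F_p$ and $q_p^2\mid p^{34}m$.
\end{enumerate}
\end{lem}

Let $\x_0=(\y_0,t_0)$ satisfy \eqref{eq:strong}. Let $p^\ell$ be the largest power of $p$ dividing all coefficients of $T$ and all entries of $\bb$. Write $T=p^\ell T_1$, $A_0=p^\ell A_1$ and $\bb=p^\ell\bb_1$, so that
$$Q(\y,t)=p^\ell G(\y,t)+ct^2,\qquad G(\y,t)=T_1(\y)+t\,\bb_1\cdot\y.$$
We have $p^{3\ell}\mid m$. If $p$ is odd and $T_1$ has rank $1$ modulo $p$, then $p^{3\ell+2}\mid m$.

\subsection{Proof of Lemma \ref{lem:local} -- the primes $p\ge7$}
We take $q_p=p^\ell$. It is enough to show that, for $t$ satisfying \eqref{eq:cond}, the polynomial $p^{-\ell}(Q(\y,t)-n)$ in $\y$ is integral and has at least $p^2-p$ nonsingular zeros modulo $p$. Indeed, \eqref{eq:hensel1} then gives $\sigma_p(t)\ge q_p/2$.

We distinguish two possibilities over $\F_p$. Call $G$ \emph{linear} if $\bb_1$ is not in the image of $A_1$. Then some $\w\in\ker A_1$ has $\bb_1\cdot\w\neq0$, and $G(\y+j\w,t)=G(\y,t)+jt\,\bb_1\cdot\w$. So for $t\ne0$ the function $G(\,\cdot\,,t)$ takes each value $p^2$ times and has no critical point. If $G$ is not linear, then $\bb_1=A_1\lambda_1$ for some $\lambda_1\in\F_p^3$, and
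\begin{equation}\label{eq:modp}
G(\y,t)=T_1(\y+t\lambda_1)-T_1(\lambda_1)t^2.
\end{equation}
In this case $T_1$ is nonzero modulo $p$, by the choice of $\ell$.

\medskip
\noindent{\bf Case 1: $\ell\ge1$.} Here $A\x_0\equiv(0,0,0,2ct_0)\bmod p$, so $p\nmid ct_0$. Take $t_p=t_0$. For $t=t_0+p^\ell s$, we have the congruence of polynomials
$$p^{-\ell}(Q(\y,t)-n)\equiv G(\y,t_0)-G(\x_0)+2ct_0s\pmod p.$$
Its constant term runs over $\F_p$ as $s$ does. If $G$ is linear, every $s$ is allowed, and (a) holds. Otherwise we use \eqref{eq:modp} and Lemma \ref{lem:ff}. If $T_1$ has rank at least $2$, at most one value of $s$ modulo $p$ is excluded, and (a) holds. If $T_1$ has rank $1$, then $(p-1)/2$ values are allowed and $p^{3\ell+2}\mid m$, so (b) holds.

\medskip
\noindent{\bf Case 2: $\ell=0$.} Take $t_p=0$. If $G$ is linear, (a) holds with $\Omega_p=\F_p^\times$. Otherwise $Q\equiv T(\y')+c't^2$, where $\y'=\y+t\lambda_1$ and $c'\in\F_p$. By Lemma \ref{lem:ff}, we may let $\Omega_p$ be the set of $t$ for which $T(\y')=n-c't^2$ has a solution with $\nabla T(\y')\ne0$.

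If $c'=0$, the nonsingular point $\x_0$ shows that $\Omega_p=\F_p$. If $c'\ne0$ and $T$ has rank at least $2$, then $\Omega_p$ contains every $t$ with $c't^2\ne n$. In both cases (a) holds. Finally, suppose that $c'\ne0$ and $T=\alpha w^2$, where $\alpha\ne0$ and $w$ is a nonzero linear form. The equation $\alpha w^2+c't^2=n$ has a nonzero solution $(w,t)$, coming from $\x_0$, and so it has at least $p-1$. At most two of these have $w=0$, and at most two share a value of $t$. Hence $\#\Omega_p\ge(p-3)/2\ge p/4$. Since $p^2\mid m$, we obtain (b).

\subsection{Proof of Lemma \ref{lem:local} -- the primes $p\le5$}
We first find $\x_1=(\y_1,t_1)\in\Z_p^4$ such that
\begin{equation}\label{eq:x1}
Q(\x_1)=n,\qquad A_1\y_1+t_1\bb_1\not\equiv0\bmod p^9.
\end{equation}
Suppose that $\x_0$ itself fails \eqref{eq:x1}. Then the first three entries of $A\x_0$ are divisible by $p^9$, so \eqref{eq:strong} implies
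\begin{equation}\label{eq:dt}
\partial_tQ(\x_0)=p^\ell\bb_1\cdot\y_0+2ct_0\not\equiv0\bmod p^2.
\end{equation}

Assume first that $A_1\w\not\equiv0\bmod p^4$ for some $\w\in\Z^3$, and put $\y_1=\y_0+p^5\w$. Then $Q(\y_1,t_0)\equiv n\bmod p^{10}$ and $\partial_tQ(\y_1,t_0)\not\equiv0\bmod p^2$. Hensel's lemma gives $t_1\equiv t_0\bmod p^9$ with $Q(\y_1,t_1)=n$. Now $A_1\y_1+t_1\bb_1\equiv p^5A_1\w\not\equiv0\bmod p^9$, as required.

Assume instead that $A_1\equiv0\bmod p^4$. Then $T_1\equiv0\bmod p^3$, and so $\bb_1\not\equiv0\bmod p$. Since $\x_0$ fails \eqref{eq:x1}, it follows that $p^4\mid t_0$. Then \eqref{eq:dt} forces $\ell\le1$, and $p^{\ell+3}$ divides $n=Q(\x_0)$. Hence, as polynomials,
$$p^{-\ell-2}\big(Q(\y,p^2)-n\big)\equiv\bb_1\cdot\y\pmod p.$$
The left side has a zero $\y_1\in\Z_p^3$ by Hensel's lemma, and \eqref{eq:x1} holds with $t_1=p^2$.

Now take $t_p=t_1$ and $q_p=p^{\ell+17}$. If $t\equiv t_1\bmod q_p$, then
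$$g(\y)=p^{-\ell}(Q(\y,t)-n)=G(\y,t)-G(\x_1)+cp^{-\ell}(t^2-t_1^2)$$
is integral, with $g(\y_1)\equiv0\bmod p^{17}$ and $\nabla g(\y_1)\not\equiv0\bmod p^9$. By \eqref{eq:hensel2} with $r=8$, we have $\sigma_p(t)\ge p^{\ell-34}=p^{-51}q_p$. Thus (c) holds. \qed

\section{Proof of Proposition \ref{prop:R} -- The main term}

\subsection{Balanced forms}
By \eqref{eq:hensel2} with $r=1$, we have $\sigma_2(Q-n)\ge2^{-9}$. By \eqref{eq:hensel1} and Lemma \ref{lem:ff}, we have $\sigma_p(Q-n)\ge1-1/p$ for every odd $p$. For $p\nmid2nD$, the count $p^3\pm p$ gives $\sigma_p(Q-n)\ge1-p^{-2}$. Lemma \ref{lem:siegel}(i) now yields
$$R(n)\gg\frac{n}{\sqrt D}\prod_{p\mid nD}\Big(1-\frac1p\Big)\gg\frac{n^{1-\epsilon}}{\sqrt D}.$$

\subsection{Unbalanced forms}
Apply Lemma \ref{lem:local} to each $p\mid2m$, and assign to $p$ one of the types (a), (b), (c) that holds for it. Put
$$q=\prod_{p\mid2m}q_p,\qquad q'=\prod_{p\text{ of type (b)}}p,\qquad Y=\sqrt{\frac{mn}{D}},\qquad Z=\frac{Y}{qq'},\qquad\omega=\omega(2m).$$
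Then $(qq')^2\mid30^{34}m$. Since $n\ge D^{1+\delta}$ and $\delta\le1$, we have
$$Z\gg\sqrt{n/D}\ge n^{\delta/4}.$$
Also $m<n$, so $K^\omega\ll_{K,\epsilon}n^\epsilon$ for each fixed $K$.

Let $\mathcal T$ be the set of integers $0<t\le Y$ that satisfy \eqref{eq:cond} for all $p\mid2m$. The congruences $t\equiv t_p\bmod q_p$, together with the conditions at the primes of type (b), define at least $4^{-\omega}q'$ classes modulo $qq'$. In each class we write $t=t'+qq'j$, where $j$ runs over the integers in an interval of length $Z$. A prime of type (a) does not divide $qq'/q_p$, so it excludes at most two classes of $j$ modulo $p$. By inclusion and exclusion, the number of remaining $j$ is at least
$$Z\prod_{p\text{ of type (a)}}\Big(1-\frac2p\Big)-3^\omega\ge2^{-\omega-1}Z,$$
provided that $n$ is large in terms of $\delta$. Therefore
\begin{equation}\label{eq:T}
\#\mathcal T\ge\frac{Y}{2\cdot8^\omega q}\gg_\delta n^{\delta/8}.
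\end{equation}
For $t\in\mathcal T$ we have $3mn\le\Delta(t)\le4mn$, and Lemma \ref{lem:local} gives
\begin{equation}\label{eq:bad}
\prod_{p\mid2m}\sigma_p(t)\ge5^{-51\omega}q.
\end{equation}

Next, let $p\nmid2m$. By \eqref{eq:square}, $\sigma_p(t)$ is the density of the equation $T(\y)=\Delta(t)/4m$, and $T$ is nondegenerate modulo $p$. Hence $\sigma_p(t)\ge1-1/p$ by Lemma \ref{lem:ff}. Let $\chi_t$ be the primitive character attached to $\Q(\sqrt{-\Delta(t)})$. If also $p\nmid\Delta(t)$, the remark after Lemma \ref{lem:ff} gives
$$\sigma_p(t)=1+\frac{\chi_t(p)}p=\Big(1-\frac1{p^2}\Big)\Big(1-\frac{\chi_t(p)}p\Big)^{-1}.$$
It follows that
\begin{equation}\label{eq:good}
\prod_{p\nmid2m}\sigma_p(t)\ge\frac{L(1,\chi_t)}{\zeta(2)}\prod_{p\mid2m\Delta(t)}\Big(1-\frac1p\Big)^2\gg n^{-\epsilon},
\end{equation}
unless $\chi_t$ is the exceptional character of Lemma \ref{lem:tat}.

Suppose that this character belongs to $\Q(\sqrt{-d_0})$, with $d_0>0$ square-free. If $\chi_t$ is exceptional, then $\Delta(t)=d_0u^2$ for an integer $u$, and so
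$$(Dt)^2+Dd_0u^2=4mnD.$$
An imaginary quadratic field contains at most $6\tau(k)$ integers of norm $k$. Hence there are at most $6\tau(4mnD)\ll_\delta n^{\delta/16}$ such $t$. By \eqref{eq:T}, the bound \eqref{eq:good} holds for at least half of the elements of $\mathcal T$ when $n$ is large. We keep only these terms in \eqref{eq:slices}. Then \eqref{eq:T}, \eqref{eq:bad} and \eqref{eq:good} give
$$R(n)\gg n^{-\epsilon}\cdot\frac{\sqrt{mn}}{m}\cdot\frac Yq\cdot q=\frac{n^{1-\epsilon}}{\sqrt D}.$$
This completes the proof of Proposition \ref{prop:R}. \qed

\section{Proof of Corollaries \ref{cor:sum} and \ref{cor:prim}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Fix $0<\epsilon\le1/2$. Every $n$ is admissible by Lemma \ref{lem:watson}, so Theorem \ref{thm:main} gives $\mathcal E(Q)\subset[1,C_\epsilon D^{3/2+\epsilon}]$. We may therefore assume that $D$ is large in terms of $\epsilon$. Let $D^{1+\epsilon}\le X\le C_\epsilon D^{3/2+\epsilon}$ and $\eta=\epsilon/10$. By Proposition \ref{prop:main}(iii) with $\delta=\epsilon/2$, every $n\in\mathcal E(Q)\cap(X,2X]$ satisfies
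$$|r_Q(n)-R(n)|^2=R(n)^2\gg X^{2-2\eta}D^{-1}.$$
By part (ii), the number of such $n$ is $\ll X^{2\eta}D^{1/2+\eta}\ll D^{1/2+\epsilon/2}$. Summing over dyadic values of $X$ proves the first claim. Consequently
$$\sum_{n\in\mathcal E(Q)}n\ll D^{2+2\epsilon}+D^{1/2+\epsilon}\cdot D^{3/2+\epsilon}\ll D^{2+2\epsilon}.$$

For the lower bound, let $D\equiv5\pmod8$ and take
$$T(\y)=y_1^2+y_2^2+y_3^2+y_1y_2+y_1y_3+y_2y_3,\qquad Q(\y,t)=T(\y)+ty_1+\frac{D+3}{8}\,t^2.$$
Here $m=2$ and $T(\lambda)=3/8$. Hence $Q=T(\y+t\lambda)+Dt^2/8$, which is positive definite of discriminant $D$. A representation of $n<D/8$ must have $t=0$, and then
$$2n=(y_1+y_2)^2+(y_1+y_3)^2+(y_2+y_3)^2.$$
This is impossible if $n\equiv14\pmod{16}$, since then $2n=4(8j+7)$ for some $j$. So $\mathcal E(Q)$ contains all such $n<D/8$, and their sum is $\gg D^2$ for large $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prim}]
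Suppose that $n$ is not strongly represented at $p$, and let $L'$ be as in \eqref{eq:L'}. By Lemma \ref{lem:watson}, we have $p\mid n$ and $[L:L']=p^j$ with $j\le2$. We replace $(L,Q,n)$ by $(L',Q/p,n/p)$. The new form is integer-valued and has discriminant $p^{2j-4}D$. It represents $n/p$ primitively at every prime, and if it represents $n/p$ globally then $Q$ represents $n$. The condition \eqref{eq:strong} at the other primes is unaffected. We repeat this step until \eqref{eq:strong} holds at $p$. Say that there are $s$ steps, and that $j\le1$ in $s_1$ of them.

Two consecutive steps $L\supset L'\supset L''$ cannot both have $j=2$. Indeed, the definition gives $pL\subset L''$. If $[L:L'']=p^4$, then $L''=pL$, whereas $L''\otimes\Z_p$ contains a solution that is primitive in $L\otimes\Z_p$. Hence $s\le2s_1+1$.

If $s_1\ge1$, then $n$ has been divided by at most $p^{3s_1}$ and $D$ by at least $p^{2s_1}$, so the ratio $n/D^{3/2+\epsilon}$ has not decreased. If $s_1=0$, then $s=1$ and the ratio has been divided by $p$. In this case $p\mid n$ and $p^2\mid D$, so $p\mid P$. After treating every prime, we arrive at a form and an admissible integer for which the ratio is at least $C_\epsilon$. Theorem \ref{thm:main} now gives the result.
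\end{proof}

\end{document}
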